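\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Dense instability of localized repulsive condensates in a bichromatic optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a rigorous analysis of the one-dimensional Gross-Pitaevskii equation, we study a collisionally inhomogeneous condensate localized in the central well of a deep bichromatic lattice. A variational calculation [Cheng and Adhikari, Phys. Rev. A {\bf 83}, 023620 (2011)] found this state to be stable for both signs of the interaction. We show that, for the full equation in the strongly localized regime, the answer depends on the sign. The attractive state is orbitally stable. For repulsion, any prescribed range of couplings that places the chemical potential within the lowest band contains, for a deep enough lattice, an interval where the state exists but is linearly and nonlinearly unstable on an open dense set. For a residual subset of these couplings it has infinitely many growing modes. The localization length is identified exactly and is not monotonic in the coupling.
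\end{abstract}

\maketitle

\section{Introduction}

Anderson localization \cite{anderson} of a Bose-Einstein condensate (BEC) has been observed in a bichromatic optical lattice \cite{roati}, and its fate under interactions is a long-standing question. Nonlinear continuations of localized modes were constructed for random lattices by Albanese and Fr\"ohlich \cite{AF} and studied numerically by Kopidakis and Aubry \cite{KA}. For the continuum Gross-Pitaevskii (GP) equation, Pankov proved the existence of gap solitons in almost periodic media \cite{pankov}, and Alfimov {\it et al.} recently gave conditions under which stationary states can be coded symbolically \cite{coding}. The stability of such states has been examined numerically. Stable solitons were reported in Refs.~\cite{SM,prates}, and Zezyulin and Alfimov found weak oscillatory instabilities on parts of some families in periodic approximants of the lattice \cite{ZA}.

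An optical Feshbach resonance can make the scattering length follow the lattice intensity. Cheng and Adhikari \cite{CA} studied the state localized in the central well of such a collisionally inhomogeneous BEC. They linearized the equations for the width and chirp of a Gaussian and concluded that the state is stable for either sign of the coupling. That test does not see the distant wells, which under repulsion carry excitations of both positive and negative energy. Overlapping spectra of opposite energy sign are a known source of oscillatory instability \cite{morgante}. For a negative-energy eigenvalue embedded in a continuum, instability was proved under a Fermi golden rule hypothesis \cite{CPV}. In the localized regime there is no absolutely continuous spectrum to supply such a rule, and we know of no earlier instability theorem for this situation.

Here we prove one for the infinite quasi-periodic lattice, with no unverified spectral or coupling hypothesis. The main new ingredient is a topological lemma: two Weyl functions with singular spectra cannot slide past each other without producing complex frequencies. We also prove that the relevant coupling does not vanish identically. For comparison, we establish the nonlinear stability of the attractive state by standard methods.

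In Sec.~\ref{II} we state the result and analyze the linear spectrum. In Sec.~\ref{III} we construct the stationary state, find its tail and treat attraction. In Sec.~\ref{IV} we prove the instability for repulsion. Section~\ref{V} gives a summary and the limitations of the result.

\section{Analytical consideration of the lattice}
\label{II}

\subsection{Model and result}

With length measured in periods of the primary lattice, the GP equation of Ref.~\cite{CA} is
\begin{equation}\label{gp}
iu_t=Hu+\varepsilon V|u|^2u,\qquad H=-\partial_x^2+V,\qquad
V=S\sin^2(\pi x)+S_2\sin^2(\pi\alpha x),
\end{equation}
with $\|u\|_2=1$. In the notation of that paper, $\alpha=k_2/k_1$, $S=\pi^2s_1$, $S_2=\pi^2\alpha^2s_2$, and $\varepsilon$ has been multiplied by $k_1/\pi$. We assume that $\alpha$ is irrational and that its continued-fraction denominators satisfy
\begin{equation}\label{dio}
Q_j^{-1}\ln Q_{j+1}\to0 .
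\end{equation}
This holds for all Diophantine numbers, including the golden mean used in Ref.~\cite{CA}.

Let $p>0$ be the periodic ground state of the primary lattice, with energy $E_*$ and $\int_0^1p^2dx=1$. Define
\begin{equation}
J=\Big(\int_0^1p^{-2}dx\Big)^{-1},\quad
\Gamma=S\int_0^1\sin^2(\pi x)p^4dx,\quad
\lambda=\frac{S_2}{4J},\quad \bar\varepsilon=\frac{\varepsilon\Gamma}{S_2}.
\end{equation}
Here $J$ is the hopping energy and $\lambda$ the Aubry-Andr\'e parameter. The reduced coupling $\bar\varepsilon$ is the nonlinear shift in units of the secondary depth. The range $0<\bar\varepsilon<1$ corresponds to chemical potentials within the lowest band.

A stationary state $u=|\varepsilon|^{-1/2}e^{-i\mu t}\phi(x)$, with $\phi$ real, obeys
\begin{equation}\label{stat}
(H-\mu+\rho)\phi=0,\qquad \rho=\operatorname{sgn}(\varepsilon)V\phi^2,\qquad \|\phi\|_2^2=|\varepsilon|.
\end{equation}
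A perturbation $\xi e^{-i\nu t}+\bar\eta e^{i\bar\nu t}$ of $\phi$ satisfies the Bogoliubov equations
\begin{equation}\label{bdg}
(H-\mu-\nu)\xi=-\rho(2\xi+\eta),\qquad (H-\mu+\nu)\eta=-\rho(\xi+2\eta).
\end{equation}
A growing mode is an $L^2$ solution with $\im\nu>0$. At $\nu=0$ the system splits into $L_\pm(\xi\pm\eta)=0$, where $L_\pm=H-\mu+(2\pm1)\rho$. Orbital stability means Lyapunov stability in $H^1(\mathbb R)$ modulo a constant phase. We write $\Sigma$ for the spectrum of $H$ and $\gamma(E)$ for its Lyapunov exponent.

\begin{theorem}\label{main}
Let $\mathcal J$ be a compact interval of positive length in $(-\infty,0)$ or in $(0,1)$. There is $\lambda_0$, and for each $\lambda\ge\lambda_0$ there is $S_0$, such that the following holds for $S\ge S_0$. An open interval $\mathcal I$ of values of $\bar\varepsilon$ carries an analytic branch of even stationary states. Each has all but $O(\lambda^{-2})$ of its norm in $|x|<1/2$, and has localization length $1/(2\gamma(\mu))$:
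\begin{equation}\label{tail}
\lim_{|x|\to\infty}|x|^{-1}\ln(\phi^2+\phi'^2)=-2\gamma(\mu).
\end{equation}
\noindent(a) If $\mathcal J\subset(-\infty,0)$, then $\mathcal I\supset\mathcal J$ and every state of the branch is orbitally stable.

\noindent(b) If $\mathcal J\subset(0,1)$, then $\mathcal I\subset\mathcal J$, and for every $N$ the couplings with at least $N$ growing modes, counted with algebraic multiplicity, form an open dense subset of $\mathcal I$. The state is orbitally unstable on an open dense subset of $\mathcal I$ and has infinitely many growing modes on a dense $G_\delta$ subset. Across $\mathcal I$ the localization length first decreases and then increases.
\end{theorem}

\subsection{Properties of the linear problem}

Let $V_\theta=S\sin^2\pi(x+\theta_1)+S_2\sin^2\pi(\alpha x+\theta_2)$, and let $T(x,x';E)$ be the transfer matrix of $H$. We use the following standard facts.
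\begin{itemize}
\item $\Sigma$ is independent of $\theta$, has no isolated points, and is the essential spectrum on the half-line. By the Thouless formula, $\gamma$ is strictly concave in each gap \cite{AS}.
\item $E\notin\Sigma$ exactly when the equation has an exponential dichotomy \cite{johnson}. Its stable and unstable directions are continuous in $(E,\theta)$, and dichotomies persist under small perturbations \cite{coppel}.
\item For $\delta>0$ and complex $E$ near a real $E_0$, we have $\|T(x,x';E)\|\le Ce^{(\gamma(E_0)+\delta)|x-x'|}$ \cite{furman}. If $E_0\notin\Sigma$, the dichotomy holds with rate $\gamma(E_0)-\delta$.
\end{itemize}
The Weyl function is $m_\theta(z)=\psi'(0)/\psi(0)$, where $\psi$ is the solution that is square integrable at $+\infty$. We write $m=m_0$ and denote its spectral measure by $\sigma$, so that $\im m(z)/\im z=\int|E-z|^{-2}d\sigma(E)$.

\begin{lemma}\label{L2}
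For almost every $E$ with $\gamma(E)>0$,
\begin{equation}\label{fin}
\int (E'-E)^{-2}d\sigma(E')<\infty .
\end{equation}
At such a point $m(E)$ is real and $m(E\pm is)=m(E)+O(s)$.
\end{lemma}

\pf We adapt arguments of Refs.~\cite{DT,LS}. Put $T_n=T(n,0;E)$ and $M_n=\max_{j\le n}\|T_j\|$. As a function of $\theta_2$, the transfer matrix over $\ell$ cells is analytic and $O(e^{C\ell})$ in a strip, and one of its entries reaches $e^{\gamma\ell}/2$ in modulus. Truncate its Fourier series at degree $C'\ell$ and apply Bernstein's inequality. The entry then exceeds $e^{\gamma\ell}/8$ on an interval of length $c/\ell$. By (\ref{dio}), $j\alpha$ enters this interval for some $j\le e^{o(\ell)}$, so $M_{j+\ell}^2\ge e^{\gamma\ell}/8$. Hence $M_n$ grows faster than every power of $n$.

The Pr\"ufer angle of a solution $\psi$ with fixed initial data is $O(n)$ at $x=n$, and its $E$ derivative is $\int_0^n\psi^2dx/(\psi(n)^2+\psi'(n)^2)$. The sum over $n$ of $n^{-3}$ times this derivative is therefore locally integrable in $E$. Using two independent solutions, we get $\|T_n\|^2\ge c(E)n^{-3}M_n^2$ for almost every $E$.

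The most contracted directions of $T_n$ and $T_{n+1}$ differ by $O(\|T_n\|^{-2})$. They converge to a unit vector $Y$ with
\[
|T_nY|\le\|T_n\|^{-1}+C\|T_n\|\sum_{j\ge n}\|T_j\|^{-2}\le CM_n^{-1/2}.
\]
This gives a solution $\psi\in L^2(0,\infty)$. Outside the countable set of eigenvalues of the half-line Dirichlet operator $H_D$ we may take $\psi(0)=1$. The Weyl solution at $E+is$ is then $\psi+is(H_D-E-is)^{-1}\psi$. Its squared norm, which equals $\im m(E+is)/s$, stays bounded as $s\to0$. \done

The next lemma will bound the total length of the gaps. Symmetric phases were used for this purpose in the almost Mathieu equation by Avron, van Mouche and Simon \cite{AMS}.

\begin{lemma}\label{sign}
For real $E\notin\Sigma$, the product of $m_\theta(E)$ over $\theta\in\{0,\frac12\}^2$ is positive.
\end{lemma}

\pf Write $m_\theta=\tan\varphi(\theta)$ with $\varphi$ continuous on $\mathbb R^2$. Then $\varphi(\theta+n)=\varphi(\theta)+\pi\, l\cdot n$ for $n\in\mathbb Z^2$ and some fixed $l\in\mathbb Z^2$. Since $V_\theta(-x)=V_{-\theta}(x)$, the solution decaying at $-\infty$ has angle $-\varphi(-\theta)$. The two directions are transversal, so $\sin[\varphi(\theta)+\varphi(-\theta)]$ has constant sign. At $\theta=n/2$ it equals $(-1)^{l\cdot n}\sin2\varphi(\theta)$. Multiply over $n\in\{0,1\}^2$, and note that $\sin2\varphi$ has the sign of $m_\theta$. \done

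\subsection{Deep-lattice limit}

We now let $S\to\infty$ at fixed $\lambda$ (see Ref.~\cite{PSM} for tight-binding limits). Measure energies and $\mu$ by $E=E_*+J(2+2\lambda+e)$, and put $\phi=\sqrt{J/\Gamma}\,pv$ and $W(x)=-2\lambda\cos(2\pi\alpha x)$. Equation (\ref{stat}) is exactly equivalent to
\begin{equation}\label{sys}
v'=Jp^{-2}w,\qquad w'=p^2(W-2-e)v\pm\Gamma^{-1}Vp^4v^3,
\end{equation}
where $\pm=\operatorname{sgn}\varepsilon$.

A Gaussian trial function gives $E_*=O(\sqrt S)$. On $[0,\frac12]$ the ratio $p''/p$ changes sign once and $p'$ vanishes at both ends, so $p$ decreases. Comparison with a hyperbolic cosine gives $p(x_2)\le Ce^{-c\sqrt S}p(x_1)$ for fixed $0<x_1<x_2\le\frac12$. Thus $J$ is exponentially small. The densities $p^2$ and $\Gamma^{-1}S\sin^2(\pi x)p^4$ concentrate at the integers, and $Jp^{-2}$ concentrates at the half-integers. All three are even and have unit mass per cell. Also $p(0)^2=O(S^{1/4})$, which forces $\Gamma\ge c\sqrt S$. The secondary lattice therefore contributes only $O(J)$ per cell to the mass of $\Gamma^{-1}Vp^4$.

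In the limit, $v$ is constant on $[n,n+\frac14]$ and on $[n+\frac34,n+1]$, and $w$ is constant in between. The map $F_n$ taking $(v,w)$ from $x=n$ to $x=n+1$ converges to a half kick $w\mapsto w+\frac12[(W_n-2-e)v\pm v^3]$, followed by the drift $v\mapsto v+w$ and the half kick of site $n+1$. The convergence is uniform in $n$ and for bounded complex data, energy and phase, so derivatives converge too. The limit is the lattice equation
\begin{equation}\label{dnls}
(h-e)v\pm v^3=0,\qquad (hv)_n=-v_{n+1}-v_{n-1}+W_nv_n,
\end{equation}
where $W_n=-2\lambda\cos2\pi(n\alpha+\vartheta)$. The potential in Eq.~(\ref{gp}) has $\vartheta=0$.

This has two consequences for the linear problem. First, a compact set of values of $e$ outside the spectrum of $h$ lies outside $\Sigma$ for large $S$, and the decaying directions converge. Second, $\gamma$ converges locally uniformly to the exponent $\gamma_h$ of $h$. Here we use that the Lyapunov exponent of analytic cocycles over an irrational rotation is continuous \cite{AJS}. For $\lambda>1$ one has $\gamma_h\ge\ln\lambda$, with equality exactly on the spectrum of $h$ \cite{BJ}.

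\subsection{Spectrum near a gap}

For part (b), fix an odd $k\ge1$ with $\sin^2(\pi k\alpha/2)$ in the interior of $\mathcal J$. This is possible because $\alpha$ is irrational. Put $e_0=-2\lambda\cos(\pi k\alpha)$ and $K=3k$.

Call a site resonant if $n\alpha+\vartheta$ is within $\tau_0$ of $\pm k\alpha/2$ modulo 1. For small $\tau_0$, resonant sites come in pairs $(n,n+k)$ with $n\alpha+\vartheta=-k\alpha/2+\tau$ and $|\tau|\le\tau_0$. Different pairs are more than $3K$ apart. For $|e-e_0|\le10$ and large $\lambda$, all other sites have $|W_n-e|\ge c\lambda$. The resolvent $R_0$ of $h$ restricted to those sites is a convergent sum over paths, with entries bounded by $(C/\lambda)^{1+|n-n'|}$.

Eliminate the nonresonant sites, keeping only paths within distance $K$ of each pair. Up to an operator of norm $O(\lambda^{-K})$, the Schur complement is a direct sum of blocks
\begin{equation}
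\begin{pmatrix}d(\tau,e)&-b(\tau,e)\\-b(\tau,e)&d(-\tau,e)\end{pmatrix},\qquad
\begin{aligned}
d&=-2\lambda\cos2\pi(\tau-k\alpha/2)-e+O(\lambda^{-1}),\\
b&=[1+O(\lambda^{-2})]\textstyle\prod_{l=1}^{k-1}(W_{n+l}-e)^{-1}.
\end{aligned}
\end{equation}
The two diagonal entries are related by reflection of the pair, and the remainder estimates also hold for derivatives. Let $e_k=e_0+O(\lambda^{-1})$ solve $d(0,e_k)=0$, and put $b_k=b(0,e_k)\asymp\lambda^{1-k}$. It is positive because the factors pair off. We use the local variable $y$ and the energy scale $\Delta$ defined by
\begin{equation}
e=e_k+b_ky,\qquad \Delta=Jb_k .
\end{equation}
With $a=\tau\,\partial_\tau d(0,e_k)$, so that $|a|\asymp\lambda|\tau|$, each block equals
\[
\begin{pmatrix}a&-b_k\\-b_k&-a\end{pmatrix}-b_ky
\]
up to an error of norm $[C\tau_0+o(1)](a^2+b_k^2)^{1/2}$, with $C$ independent of $\tau_0$. The displayed matrix has eigenvalues $\pm(a^2+b_k^2)^{1/2}$. Given $\delta'>0$, we take $\tau_0$ small and then $\lambda$ large, and obtain
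\begin{equation}\label{gap}
\|(h-e)^{-1}\|\le C/b_k\qquad\text{for complex }|y|\le1-\delta'.
\end{equation}

\begin{proposition}\label{spec}
There is an absolute constant $\delta\in(0,1)$ such that, for large $\lambda$ and then large $S$, the closure of the energy interval $I=\{|y|<1-\delta\}$ lies in a gap of $\Sigma$, and:

\noindent(i) on $|y|\le4$, $\gamma$ is positive and has a unique maximum point $\mu_c$, which lies in $I$;

\noindent(ii) $\inf_I\gamma>\max_{1\le|y|\le4}\gamma$;

\noindent(iii) for each $\mu\in I$ there is $\nu\in(2\Delta,3\Delta)$ with $\mu+\nu\in\Sigma$ and $\mu-\nu\in\Sigma$.
\end{proposition}

\pf \emph{Weyl functions.} Take $y=i$. Let $h_+$ be the restriction of $h$ to $n\ge1$, and put $r=\langle1|(h_+-e)^{-1}|1\rangle$, which equals $v_1/v_0$ for the decaying solution. Since $p'=0$ at wells and at barrier tops, $m_\theta$ is a positive multiple of $w/v$ at the four phases of Lemma~\ref{sign}. As $S\to\infty$,
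\[
\frac wv\to r+\frac{e-W_0}2\quad(\theta_1=0,\ \vartheta=\theta_2),\qquad
\frac wv\to2\,\frac{r-1}{r+1}\quad(\theta_1=\tfrac12,\ \vartheta=\theta_2-\tfrac\alpha2).
\]
For $\theta=(0,0)$, $(0,\frac12)$ and $(\frac12,\frac12)$, no site $0\le n\le3K$ is resonant when $\tau_0$ is small, because $k$ is odd and $\alpha$ is irrational. The sites beyond $K$ change $r$ by $O(\lambda^{-2K}/\im e)$, so $r=O(\lambda^{-1})$. As $\lambda\to\infty$, the three arguments of $m_\theta$ tend to $0$, $\pi$ and $\pi$.

For $\theta=(\frac12,0)$, the site $j=(k+1)/2$ is resonant with $\tau=0$. Eliminating all other sites of the half-line gives $r=O(\lambda^{-1})+t_j^2/d_+$, where $t_j=[1+o(1)]\prod_{l=1}^{j-1}(W_l-e)^{-1}$ and $d_+$ is the effective diagonal entry at $j$. Reflection symmetry gives $t_j^2=b_k[1+o(1)]$. Paths reaching site $0$ contribute $O(\lambda^{-k})$ to $d_+-d(0,e)$, and distant sites contribute $O(\lambda^{-2K}/b_k)$. Hence $d_+=-b_k[y+o(1)]$. Thus $r\to i$, and the argument of $m_\theta$ tends to $\pi/2$.

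\emph{Length of the gaps.} Consider the bounded nonnegative harmonic function
\[
\Xi(y)=\frac1\pi\Big[\arg m_{(0,0)}+\sum_{\theta\ne(0,0)}(\pi-\arg m_\theta)\Big],\qquad \im y>0,
\]
where the sum is over the other three phases. In a gap its boundary value is an integer, and by Lemma~\ref{sign} this integer is not zero. The harmonic measure of all gaps, seen from $y=i$, is therefore at most $\Xi(i)$. We have just shown that $\Xi(i)\to\frac12$ in the iterated limit. By (\ref{gap}), the interval $|y|\le1-\delta'$ already accounts for at least $\frac12-\delta'$. Since $\delta'$ is arbitrary, the length of $\{1\le|y|\le5\}\setminus\Sigma$ tends to zero. This proves (iii). Compact subsets of gaps of $h$ persist at large $S$, so the corresponding length $\omega$ for $h$ also tends to zero as $\lambda\to\infty$.

\emph{Lyapunov exponent.} The function $G(y)=\gamma_h-\ln\lambda$ is subharmonic, vanishes on the spectrum of $h$, and is positive and harmonic elsewhere. By the Thouless formula it increases with $|\im y|$. Harnack's inequality in the slit plane gives $G\le CG(0)$ for $|\operatorname{Re}y|\le5$, $|\im y|\le1$, with $C$ absolute. For large $\lambda$ it also gives $G\ge c_\delta G(0)$ on $[-1+\delta,1-\delta]$.

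We use Beurling's estimate \cite{GM}: if a subharmonic function is at most $1$ in the unit disc, and at most $0$ on a closed subset of a radius of length $\ge1-\ell$, then it is at most $C\sqrt\ell$ at the center. Applied to the radius pointing away from the origin, it yields
\[
G(y)\le C_0\,[\max(1-|y|,0)+\omega]^{1/2}\,G(0),\qquad -4\le y\le4 .
\]
Fix $\delta$ with $C_0\sqrt{2\delta}<1$. For large $\lambda$ we then have $G<G(0)$ on $1-\delta\le|y|\le4$, and $G<c_\delta G(0)$ on $1\le|y|\le4$. These strict inequalities pass to $\gamma$ for large $S$ by uniform convergence. Strict concavity in $I$ completes (i) and (ii). \done

\section{Stationary localized state}
\label{III}

We first solve Eq.~(\ref{dnls}) with $\vartheta=0$ and repulsive sign, in the spirit of the anticontinuum limit \cite{MA}. Let $|y|\le1-\delta/2$. Let $\mathcal B$ be the ball of complex sequences with $|q_n|\le\lambda^{1-\min(n,K)}$ for $n\ge1$, and put
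\[
R^q=(h_++q-e)^{-1},\qquad f^q=R^q|1\rangle .
\]
No site $n\le3K$ is resonant. Adding $q\in\mathcal B$ thus changes the Schur complement by $O(\lambda^{1-K})=o(b_k)$, and (\ref{gap}) holds for $R^q$. For $n\le K$, the vector $R^q|n\rangle$ differs from its nonresonant part by $O(\lambda^{-2K}/b_k)$. Hence
\begin{equation}\label{est}
\|R^q|n\rangle\|\le C\lambda^{-1},\quad |f^q_n|\le C\lambda^{-n}\quad(n\le K),\qquad
\sum_{n>K}|f_n^q|^2\le C\lambda^{-2K}.
\end{equation}

An even sequence with $v_0^2=e-W_0+2f_1^q$ and $v_n=v_0f_n^q$ for $n\ge1$ solves Eq.~(\ref{dnls}) provided that
\begin{equation}
q_n=(e-W_0+2f_1^q)(f_n^q)^2 .
\end{equation}
By (\ref{est}), the right side maps $\mathcal B$ holomorphically into $(C/\lambda)\mathcal B$. By Cauchy's estimates it is a contraction of $\frac12\mathcal B$ for large $\lambda$. The fixed point is analytic in $e$ and real for real $e$. Writing $v^+=(v_n)_{n\ge1}$, we have
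\begin{equation}
v_0^2=4\lambda\sin^2(\pi k\alpha/2)+O(1),\qquad \|v^+\|^2=O(\lambda^{-1}).
\end{equation}

Both $v^2$ and $3v^2$, restricted to $n\ge1$, lie in $\mathcal B$. Hence $\ell_\pm=h-e+(2\pm1)v^2$ are invertible on odd sequences. On even sequences, the Schur complement of $\ell_+$ at site $0$ is $2v_0^2+O(\lambda^{-1})$, so $\ell_+$ is invertible there too. Differentiating Eq.~(\ref{dnls}) gives $\ell_+\partial_ev=v$. With $q=3v^2$, the estimates (\ref{est}) give $\|R^qv^+\|=O(\lambda^{-3/2})$, and so
\begin{equation}\label{slope}
\frac{d}{de}\sum_nv_n^2=2\langle v,\ell_+^{-1}v\rangle
=\frac{2(v_0+2\langle f^q,v^+\rangle)^2}{2v_0^2+O(\lambda^{-1})}+4\langle v^+,R^qv^+\rangle=1+o(1).
\end{equation}

To return to finite $S$, put $Y_n=(v(n),w(n))$. The even localized solutions of (\ref{sys}) are the zeros of the map $(Y_n)_{n\ge0}\mapsto(w(0),\,Y_{n+1}-F_n(Y_n))$ on $\ell^2$. This map converges in $C^1$ on bounded sets as $S\to\infty$, and its limiting derivative is invertible because $\ell_+$ is. The implicit function theorem gives a branch $\phi_\mu$, $\mu\in I$, which is analytic in $\mu$ and converges together with its $\mu$ derivative. The same perturbation argument, applied to the linearized equations with either boundary condition, shows that $L_+$ has no even zero mode and that
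\begin{equation}\label{nondeg}
L_+\text{ and }L_-\text{ have no odd zero mode.}
\end{equation}
Moreover $\bar\varepsilon=(4\lambda)^{-1}\int p^2v^2dx\to(4\lambda)^{-1}\sum v_n^2$. By (\ref{slope}), $\bar\varepsilon$ increases strictly with $\mu$ and maps $I$ onto an interval $\mathcal I\subset\mathcal J$. The fraction of the norm outside the central well is $O(\lambda^{-2})$.

Next consider the tail. The function $\phi$ solves a linear equation whose extra potential $\rho$ vanishes at infinity. Persistence of the dichotomy gives, for any $\gamma'<\gamma(\mu_0)$,
\begin{equation}\label{decay}
|\rho(x)|\le Ce^{-2\gamma'|x|}\qquad\text{uniformly for complex $\mu$ near }\mu_0\in I .
\end{equation}
Since $\rho$ is integrable, Levinson's theorem shows that the Cauchy data of $\phi$ are asymptotic to a nonzero multiple of those of the decaying linear solution. This proves (\ref{tail}). By concavity of $\gamma$ and Proposition~\ref{spec}(i), the localization length decreases for $\mu<\mu_c$ and increases for $\mu>\mu_c$.

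For attraction, let $(e+2\lambda)/(4\lambda)$ range over a small neighborhood of $\mathcal J\subset(-\infty,0)$. Now every site has $W_n-e\ge c\lambda$, so none is resonant and $\mu\notin\Sigma$. The construction goes through with $q=-v^2$ and $v_0^2=W_0-e-2f_1^q$. It gives a branch covering $\mathcal J$, on which $L_+$ has trivial kernel and $d\|\phi\|_2^2/d\mu<0$.

In the limit of the equation $L_+\xi=0$, every kick at a site $n\ge1$ has the positive coefficient $W_n-2-e-3v_n^2$. For large $S$, the solution with $\xi(0)=0$ and $\xi'(0)=1$ therefore has $v,w>0$ at each $n\ge1$ and no zero in $x>0$. By Sturm's theorem, $L_+\ge0$ on functions vanishing at the origin. Since $\langle\phi,L_+\phi\rangle=2\int\rho\phi^2dx<0$, the operator $L_+$ has exactly one negative eigenvalue. If $\phi$ vanished at some $x_0\ge0$, its restriction to $x>x_0$ would violate $L_+\ge0$. So $\phi$ has no zeros, and $L_-\ge0$ with kernel spanned by $\phi$. Finally $H-\mu\ge L_-$ and $\mu\notin\Sigma$, so the essential spectra of $L_\pm$ are positive. These properties and the sign of the slope are the hypotheses of the orbital stability theorem of Grillakis, Shatah and Strauss \cite{GSS}. Part (a) follows.

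\section{Dynamics near the localized state}
\label{IV}

We now fix the lattice and the repulsive branch. We look for odd growing modes, that is, for solutions of (\ref{bdg}) in $L^2(0,\infty)$ that vanish at $x=0$.

\subsection{Characteristic equation}

Let $\mathcal D$ be the open set of real $(\mu,\nu)$ with $\mu\in I$ and $\gamma(\mu\pm\nu)<\gamma(\mu)$. By Proposition~\ref{spec}, one component $\mathcal D_0$ of $\mathcal D$ contains both $\{\mu_c\}\times(0,3\Delta]$ and $I\times[2\Delta,3\Delta]$. On $\mathcal D$ we can use a form of the gap lemma \cite{GZ}.

Near a point of $\mathcal D$ choose $\max\gamma(\mu\pm\nu)<\gamma_1<\gamma_2<\gamma(\mu)$. Put $Y=(\xi,\xi',\eta,\eta')$ and $\mathcal T=T(\mu+\nu)\oplus T(\mu-\nu)$. For nearby complex parameters, $\|\mathcal T(x,x')\|\le Ce^{\gamma_1|x-x'|}$, and (\ref{decay}) holds with rate $\gamma_2$. So $Z=\mathcal T(x,0)^{-1}Y$ solves a linear system with coefficients $O(e^{-2(\gamma_2-\gamma_1)x})$, and it has a limit $Z_\infty$. The map $Z_\infty\mapsto Y(0)$ is symplectic, holomorphic in $(\mu,\nu)$, and real for real parameters. Variation of constants from infinity gives
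\begin{equation}\label{asym}
Y(x)=\mathcal T(x,0)Z_\infty+O(e^{-(2\gamma_2-\gamma_1)x}).
\end{equation}

Let $\mathbf f_1,\mathbf g_1,\mathbf f_2,\mathbf g_2\in\mathbb C^2$ be the values of $(\xi(0),\eta(0))$ when $Z_\infty$ runs through the four unit vectors. Write $[\cdot,\cdot]$ for the $2\times2$ determinant. Put $z=\mu+\nu$ and $\zeta=\mu-\nu$, with $\mu$ real and $\im\nu>0$. By (\ref{asym}), the vectors $Z_\infty=(1,m(z),0,0)$ and $(0,0,1,m(\zeta))$ give independent $L^2$ solutions. There is thus an odd growing mode whenever
\begin{equation}\label{D}
D=[\mathbf f_1+m(z)\mathbf g_1,\ \mathbf f_2+m(\zeta)\mathbf g_2]
=c_0+c_1m(z)+c_2m(\zeta)+c_3m(z)m(\zeta)
\end{equation}
vanishes. The symplectic property gives $[\mathbf f_1,\mathbf g_1]+[\mathbf f_2,\mathbf g_2]=0$. Together with the Pl\"ucker identity, this yields
\begin{equation}\label{kappa}
c_0c_3-c_1c_2=[\mathbf f_1,\mathbf g_1][\mathbf f_2,\mathbf g_2]=-\kappa^2,\qquad \kappa=[\mathbf f_1,\mathbf g_1].
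\end{equation}
The real-analytic function $\kappa$ measures the coupling between the energies $\mu+\nu$ and $\mu-\nu$. Non-real eigenvalues of indefinite Sturm-Liouville operators are described by a similar equation between two Weyl functions \cite{KT}.

\subsection{The coupling does not vanish}

\begin{lemma}\label{coup}
$\kappa(\mu_c,\nu)\ne0$ for all small $\nu>0$. Hence $\kappa\not\equiv0$ on $\mathcal D_0$.
\end{lemma}

\pf For $E$ near $\mu_c$, let $\psi_E$ be the linear solution decaying at $-\infty$, chosen continuous in $E$ and with unit Cauchy data at $0$. We first show that
\begin{equation}\label{div}
\Lambda(\nu)=\int_0^\infty\rho\,\psi_{\mu_c+\nu}\psi_{\mu_c-\nu}\,dx\to+\infty\qquad(\nu\to0^+).
\end{equation}
Let $|f|_n$ be the length of the Cauchy data of $f$ at $x=n$. By compactness, the integral of $V\phi^2\psi_{\mu_c}^2$ over $[n,n+1]$ is at least $c|\phi|_n^2|\psi_{\mu_c}|_n^2$, because nonzero solutions and the potentials $V_\theta$ have only isolated zeros. The unstable direction is uniformly continuous in $(E,\theta)$, so $\psi_E/|\psi_E|_n\to\psi_{\mu_c}/|\psi_{\mu_c}|_n$ on $[n,n+1]$, uniformly in $n$. For small $\nu$, the $n$th cell therefore contributes at least $\frac c2|\phi|_n^2|\psi_{\mu_c+\nu}|_n|\psi_{\mu_c-\nu}|_n$ to $\Lambda$. By the Levinson asymptotics, the Wronskian of $\phi$ and $\psi_{\mu_c}$ has a nonzero limit, so $|\phi|_n|\psi_{\mu_c}|_n\ge c'>0$. Fatou's lemma gives (\ref{div}).

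Suppose that $\kappa(\mu_c,\nu)=0$ along a sequence $\nu\to0^+$. For each such $\nu$ there is a solution with $\xi(0)=\eta(0)=0$ and $|Y(0)|=1$ for which the last two components of $Z_\infty$ vanish. By (\ref{asym}), the Wronskian of $\eta$ and $\psi_{\mu_c-\nu}$ tends to zero at infinity. Green's identity gives
\begin{equation}\label{green}
\int_0^\infty\rho\,\psi_{\mu_c-\nu}(\xi+2\eta)\,dx=-\psi_{\mu_c-\nu}(0)\,\eta'(0)=O(1).
\end{equation}

Put $\gamma_c=\gamma(\mu_c)$. Uniformly in small $\nu$, Gronwall's inequality gives $|Y|\le Ce^{1.1\gamma_cx}$, while $|\rho|\le Ce^{-1.8\gamma_cx}$. The right sides of (\ref{bdg}) are thus $O(e^{-0.7\gamma_cx})$. By the dichotomy, and because $\eta$ decays,
\[
\xi=A_\nu\psi_{\mu_c+\nu}+O(e^{-0.7\gamma_cx}),\qquad \eta=O(e^{-0.7\gamma_cx}),
\]
again uniformly. Inserting this into (\ref{green}) shows that $A_\nu\Lambda(\nu)$ is bounded. By (\ref{div}), $A_\nu\to0$. A subsequence of the solutions then converges to a nonzero decaying solution at $\nu=0$ that vanishes at the origin. This contradicts (\ref{nondeg}). \done

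\subsection{Complex roots}

\begin{lemma}\label{top}
Let $E_1,E_2$ be non-isolated points of the support of $\sigma$, and let (\ref{fin}) hold almost everywhere near them. Let $c_0,\dots,c_3$ be holomorphic in $(z,\zeta)$ near $(E_1,E_2)$ and real at real points, with $c_0c_3-c_1c_2<0$ at $(E_1,E_2)$. Then $D$ has zeros $(z,\zeta)=(x_1+is,\,x_2-is)$, with $x_1,x_2$ real and $s>0$, arbitrarily close to $(E_1,E_2)$.
\end{lemma}

\pf Write
\[
D=B\,[m(z)-\chi],\qquad B=c_1+c_3m(\zeta),\qquad \chi=-[c_0+c_2m(\zeta)]/B .
\]
If there were no zeros, the winding of $D$ along horizontal lines in $\zeta$ would stay bounded. We will see that it must also count arbitrarily many roots.

\emph{Step 1: a value taken infinitely often.} We use a classical argument for inner functions. Every $\beta$ with $\im\beta>0$ is a cluster value of $m$ from above at $E_1$ and at $E_2$. Otherwise $\ln|(m-\beta)/(m-\bar\beta)|$ would be bounded and harmonic in a half-disc, with boundary value zero almost everywhere on the diameter. By reflection $m$ would be meromorphic there and $\sigma$ discrete, contrary to hypothesis.

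At $(E_1,E_2)$, the M\"obius map $m(\zeta)\mapsto\chi$ has negative determinant, so it takes the lower half-plane onto the upper one. Hence the image under $\chi(E_1,\cdot)$ of each small lower half-disc at $E_2$ is open and contains a dense subset of the upper half-plane. By Baire's theorem we can fix $\beta$, with $\im\beta>0$, such that
\[
F(\zeta)=c_0+c_2m(\zeta)+\beta B\qquad(\text{coefficients at }z=E_1)
\]
has infinitely many zeros tending to $E_2$ from below. We also fix $z_j\to E_1$, with $s_j=\im z_j>0$, such that $m(z_j)\to\beta$.

\emph{Step 2: bounded winding.} Suppose that $D\ne0$ on a box $|x_1-E_1|<r_0$, $|x_2-E_2|<r_0$, $0<s<r_0$. Then $\arg D$ has a continuous branch there. The Cauchy-Schwarz inequality gives
\[
|m(z)-m(z')|^2\le|z-z'|^2\,\frac{\im m(z)}{\im z}\,\frac{\im m(z')}{\im z'} .
\]
So $m(z)$ has one and the same limit $\beta_*$ along all sequences $z\to E_1$ on which $\im m(z)/\im z$ is bounded. If there is no such sequence, the condition on $\beta_*$ below is void.

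Choose $x_-<E_2<x_+$ in the box, satisfying (\ref{fin}), with $B(E_1,x_\pm)\ne0$ and $\chi(E_1,x_\pm)\ne\beta_*$. Almost all points qualify, by Privalov's uniqueness theorem, since $m$ is not meromorphic near $E_2$. On the walls $x_2=x_\pm$, Lemma~\ref{L2} gives $\chi=\chi_\pm(x_1)+O(s)$ with $\chi_\pm$ real and continuous. Also $B$ has a nonzero limit as $z\to E_1$.

For $z$ close to $E_1$, the quantity $m(z)-\chi$ on these walls avoids the half-line $-i[0,\infty)$. Indeed, on that half-line $0<\im m(z)\le Cs$ and $m(z)=\chi_\pm(x_1)+O(s)$. A sequence of such points tending to $E_1$ would give $\beta_*=\chi_\pm(E_1)$. Consequently $\arg D$ is bounded on both walls near $z=E_1$, and so is
\[
\mathcal W(z)=\arg D(z,x_+-is)-\arg D(z,x_--is).
\]

\emph{Step 3: counting.} As $s\to0$, $F(x_\pm-is)$ has a nonzero limit, because $\beta$ is not real. Fix a small $s_0$ such that $F$ has no zero on the sides $x_\pm-i(0,s_0]$ or on the bottom $[x_-,x_+]-is_0$. The holomorphic functions $D(z_j,\cdot)$ converge to $F$ uniformly on these three sides and locally uniformly inside.

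Apply the argument principle to $D(z_j,\cdot)$ on the rectangle $x_-\le\operatorname{Re}\zeta\le x_+$, $-s_0\le\im\zeta\le-s_j$. The three sides contribute a bounded amount. The top side lies in the box of Step 2 and contributes $-\mathcal W(z_j)$, which is bounded. So the number of zeros is bounded in $j$. By Hurwitz's theorem and Step 1, it tends to infinity. This is a contradiction. \done

\subsection{Dense instability}

We can now prove part (b). Take any $\mu_0\in I$. Proposition~\ref{spec}(iii) provides $\nu_0\in(2\Delta,3\Delta)$ with $\mu_0\pm\nu_0\in\Sigma$, and $(\mu_0,\nu_0)\in\mathcal D_0$. Regard $\kappa$ as a function of $(\mu+\nu,\mu-\nu)$. It cannot vanish on all of $\Sigma\times\Sigma$ near this point. Since $\Sigma$ has no isolated points, the identity theorem in each variable would give $\kappa\equiv0$ on $\mathcal D_0$, contrary to Lemma~\ref{coup}. So there are $E_1,E_2\in\Sigma$, arbitrarily close to $\mu_0\pm\nu_0$, at which $\kappa\ne0$.

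These energies are non-isolated points of the support of $\sigma$. By Proposition~\ref{spec}(i), Lemma~\ref{L2} applies near them. By (\ref{kappa}), Lemma~\ref{top} applies as well. It gives a growing mode with
\[
\mu=\tfrac12(x_1+x_2),\qquad \nu=\tfrac12(x_1-x_2)+is .
\]
Here $\mu$ is real and arbitrarily close to $\mu_0$, and $s>0$ is arbitrarily small.

The Bogoliubov operator is a relatively compact perturbation of a self-adjoint operator. Its non-real spectrum consists of isolated eigenvalues of finite multiplicity, which persist under small changes of $\mu$. The set of $\mu$ with at least $N$ growing modes is therefore open. Near any of its points, $N$ growth rates stay above a positive constant, and the construction above adds a mode with a smaller rate. By induction the set is dense for every $N$. Baire's theorem gives infinitely many growing modes on a dense $G_\delta$ set. Since $\mu\mapsto\bar\varepsilon$ is a homeomorphism, the same holds in $\mathcal I$.

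Finally, the time-one map of Eq.~(\ref{gp}) is smooth on $H^1(\mathbb R)$. Consider it on the normalized states modulo a constant phase, where the stationary state is a fixed point. An odd growing mode is tangent to the normalization constraint and is not a phase rotation. It gives the derivative of this map an eigenvalue of modulus $e^{\im\nu}>1$. A fixed point of a $C^2$ map of a Banach space is unstable if the derivative has spectral radius greater than one (Theorem 5.1.5 of Ref.~\cite{henry}). The state is thus orbitally unstable, and the proof of Theorem~\ref{main} is complete.

\section{Summary}
\label{V}

We have studied the central localized state of a collisionally inhomogeneous BEC in a deep bichromatic lattice within the full GP equation. The stability found variationally in Ref.~\cite{CA} holds nonlinearly for attraction. For repulsion it fails on an open dense subset of intervals that can be placed anywhere in the range $0<\bar\varepsilon<1$, and generically there are infinitely many growing modes. These modes involve the distant wells, which a Gaussian ansatz leaves out. The proofs also apply to a homogeneous interaction: one replaces $V$ by $1$ in the nonlinear term and $\Gamma$ by $\int_0^1p^4dx$.

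The theorem has two limitations. First, the thresholds $\lambda_0$ and $S_0$ are not explicit, so it does not certify the particular depths used in Ref.~\cite{CA}. Second, it gives no lower bound on the measure of the unstable set or on the growth rates. We expect both to be small, which would be consistent with the stability seen in simulations of finite duration. In the intervals found here, however, no subinterval of couplings is free of unstable states.

\end{document}
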